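\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\aug}{\mathsf{Augment}_T}
\newcommand{\sse}{\subseteq}

\title{Sharper Thresholds for Robust and Max-Min Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-robust covering problem we buy a partial solution, an adversary names
$k$ demands, and we finish covering them at inflated prices. How much harder is
this to approximate than the underlying covering problem? Gupta, Nagarajan and
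Ravi obtained the ratios $O(\log n+\log m)$ for set cover with $n$ elements and
$m$ sets, $17$ for minimum cut, and $O(\log^2 n/\log\log n)$ for multicut.

\medskip
We improve all three. For set cover we obtain
$(1+o(1))(\ln n+\ln m/\ln\ln m)$, which closes the gap to the known
$\Omega(\log n+\log m/\log\log m)$ hardness. For multicut we obtain $O(\log n)$,
which matches the offline problem and answers a question of Gupta et al. For
minimum cut we obtain $4.27$. The multicut result comes from a net theorem with
no logarithmic loss: if any $k$ pairs can be separated at cost $B$, and each
single pair costs at least $256B/k$, then all pairs can be fractionally separated
at cost $2B$.

\medskip
The same arguments find a $k$-set of demands that is nearly the most expensive to
cover. For these $k$-max-min problems the ratios are
$O(\log k+\log m/\log\log m)$ for set cover and $O(\log k)$ for multicut.
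\end{abstract}

\section{Introduction}

Suppose we hold a weighted set system with $n$ elements and $m$ sets, and know
only that at most $k$ of the elements will need to be covered. We may buy some
sets now. Once the elements are revealed we buy whatever is missing, at $\lambda$
times the original price. The \emph{$k$-robust set cover} problem asks for a plan
that minimizes
\[
(\text{price paid now})+\max_{|D|\le k}\,(\text{price paid later to finish covering } D).
\]
The associated \emph{$k$-max-min} problem takes the adversary's side, and asks
for the $k$ elements whose cheapest cover is most expensive. Both questions make
sense for any covering problem. In multicut, for instance, the adversary names
$k$ vertex pairs from a given list, and we must delete edges to separate them.

Feige et al.~\cite{FJMM07} introduced this model. For set cover they gave an
$O(\log m\log n)$-approximation, and proved a hardness of
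$\Omega(\log n+\frac{\log m}{\log\log m})$ unless 3SAT instances of size $N$ can
be solved in time $2^{O(\sqrt N)}$. Gupta, Nagarajan and Ravi~\cite{GNR} then
analyzed a threshold rule: cover in advance the demands that are individually
expensive, and later treat the others one at a time. This gave $O(\log n+\log m)$
for set cover, $17$ for minimum cut and $O(\frac{\log^2n}{\log\log n})$ for
multicut. To our knowledge these are still the best ratios for general $k$.

Two asymptotic gaps remained. The bound for set cover does not meet the hardness.
The bound for multicut is almost the square of the offline ratio, and~\cite{GNR}
asks whether $O(\log n)$ is possible for its $k$-robust and $k$-max-min versions.

\subsection{Main Results}

We close both gaps, and also lower the constant for minimum cut. In the table,
$n$ is the number of vertices for the cut problems, and the $o(1)$ term tends to
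zero as $m\to\infty$.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}\hline
{\bf Problem} & {\bf Previous~\cite{GNR}} & {\bf This paper} & {\bf Theorem}\\ \hline\hline
$k$-robust set cover & $O(\log n+\log m)$ &
 $(1+o(1))\big(\ln n+\frac{\ln m}{\ln\ln m}\big)$ & \ref{th:sc}\\ \hline
$k$-max-min set cover & $O(\log n+\log m)$ &
 $O\big(\log k+\frac{\log m}{\log\log m}\big)$ & \ref{th:sc-mm}\\ \hline
$k$-robust minimum cut & $17$ & $4.27$ & \ref{th:cut}\\ \hline
$k$-robust multicut & $O\big(\frac{\log^2 n}{\log\log n}\big)$ & $O(\log n)$ &
 \ref{th:mc}\\ \hline
$k$-max-min multicut & $O(\log^2 n)$ & $O(\log k)$ & \ref{th:mc-mm}\\ \hline
\end{tabular}
\end{center}

The robust algorithms are deterministic. The max-min algorithms are randomized,
and their guarantees hold in expectation. The robust set cover bound allows each
set its own inflation factor. In terms of the input size $N$ it is
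$(1+o(1))\ln N$, and a ratio of $(1-\delta)\ln N$ is NP-hard already for ordinary
set cover~\cite{DS14}, so even the leading constant is optimal. The robust
multicut algorithm loses only a constant factor over offline LP rounding. In
particular, it is an $O(1)$-approximation on planar graphs.

A threshold rule is analyzed through a \emph{net theorem}: if every demand is
expensive and every $k$-set is cheap, then all the demands together have a cheap
fractional cover. In~\cite{GNR} this is proved by rounding a large dual solution
to a feasible dual supported on $k$ demands. For multicut, the logarithmic losses
come from keeping the rounded dual feasible. But we only need the $k$ demands to
have no cheap \emph{integral} solution. So we sample them in proportion to the
dual, and rule out cheap solutions by counting. For set cover a union bound
suffices. For multicut there are too many cheap edge sets, and we use a packing
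of Steiner forests to count only the ways in which they can act on the sample.

For set cover a better net theorem is not enough. Lowering the threshold to
$\frac{\log m}{\log\log m}$ makes the fractional cover more expensive, and
rounding it in the first stage would multiply this loss by $\ln n$. We therefore
use two thresholds.
\begin{quote}
Given an estimate $T$ of the optimal second-stage cost, cover in advance the
elements that cost more than about $\ln m\cdot T/k$. Leave those that cost less
than about $\frac{\ln m}{\ln\ln m}\cdot T/k$ to be covered singly. For the
elements in between, compute a fractional cover, but postpone rounding part of it
until the scenario is known.
\end{quote}
The postponed rounding loses only $O(\log\log m)$. It can afford to miss about a
$1/\ln m$ fraction of the scenario, since the missed elements are cheap enough to
be covered singly.

Section~\ref{sec:notation} sets up the framework. Sections~\ref{sec:sc},
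\ref{sec:cut} and~\ref{sec:mc} treat set cover, minimum cut and multicut, and can
be read independently of one another.

\subsection{Related Work}

Dhamdhere et al.~\cite{DGRS05} began the study of robust covering with explicitly
listed scenarios. Golovin et al.~\cite{GGR06} introduced thresholding for minimum
cut with $k=1$, and Polishchuk and Sysikaski~\cite{PS10} obtained ratio $2$ for
that case. Lemma~\ref{lem:decouple} extends their bound on the first-stage cut to
arbitrary scenarios. The $k$-robust model has also been studied for network
design~\cite{KKMS08}, and extended to matroid and knapsack
uncertainty~\cite{GNR2} and to several stages~\cite{GNV13}. We take from~\cite{GNR}
the notion of a discriminating algorithm, the form of the multicut algorithm, and
the division of its pairs into low and high ones.

The closest later work is by El Housni and Goyal~\cite{EG21}, who give an
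$O(\frac{\log m}{\log\log m})$-approximation for \emph{fractional} robust covering
under a budget constraint; see also~\cite{EFG21}. They prove a net theorem with
both parameters $O(\frac{\log m}{\log\log m})$, and combine one static fractional
solution with individual covers of the cheap demands. Rounding such a solution in
the usual way costs a further factor $O(\log n)$. Our contribution for set cover
is to make the two losses additive.

The counting arguments have their origin in learning theory. The union bound in
Lemma~\ref{lem:sc-sample} is Occam's razor~\cite{BEHW87}, which Grandoni et
al.~\cite{GGL08} used in a similar way for universal set cover. The second sample
in Lemma~\ref{lem:mc-sample} is the device of Vapnik and
Chervonenkis~\cite{VC71}, in the form used for $\epsilon$-nets~\cite{HW87}.
Karger~\cite{K00} used tree packings to count small cuts, and Kleinberg, Sandler
and Slivkins~\cite{KSS08} used edge-connectivity to bound the sample size needed
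to detect a network failure. Steiner tree packings also appear in the min-cut
analysis of~\cite{GNR}.

\section{Notation and Definitions}\label{sec:notation}

\paragraph{Covering problems.}
There is a set $E$ of items and a set $U$ of demands. Each demand is satisfied by
an upward-closed family of subsets of $E$. Item $e$ has a first-stage cost $c_e$
and a second-stage cost $d_e\ge c_e$. For the cut problems we assume, as
in~\cite{GNR}, that $d=\lambda c$ for some $\lambda\ge1$. After buying free items
and scaling, all costs are positive integers. We discard demands that are already
satisfied. For $S\sse U$, let $\cost(S)$ be the least $d$-cost of satisfying $S$,
and put $w_i=\cost(\{i\})$. We write $H_j=\sum_{i\le j}1/i$, write $\chi(C)$ for
the indicator vector of $C$, and read $O(\log k)$ as $O(1)$ when $k=1$.

\paragraph{$k$-robust and $k$-max-min problems.}
A \emph{scenario} is a set of at most $k$ demands. A solution to the $k$-robust
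problem is a set $\Phi\sse E$, together with an algorithm that maps each scenario
$D$ to a set $E_D$ such that $\Phi\cup E_D$ satisfies $D$. Its cost is
$c(\Phi)+\max_D d(E_D)$. We fix an optimal solution, with first stage $\Phi^*$ and
worst-case second-stage cost $T^*$, so that $\opt=c(\Phi^*)+T^*$. (Unlike
in~\cite{GNR}, $T^*$ includes the inflation.) The $k$-max-min problem is to find a
scenario $D$ maximizing $\cost(D)$.

\paragraph{Dual samples.}
For set cover and multicut, $\lp(S)$ is the value of the standard relaxation for
the demands $S$ under the costs $d$. An optimal dual solution gives each $i\in S$
a value, and these values sum to $\lp(S)$. In multicut, the value of a pair is its
flow in a maximum multicommodity flow. Dividing by $\lp(S)$ gives a probability
distribution $\mu_S$ on $S$. The dual stays feasible when restricted to a subset
of the demands, so weak duality gives
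\begin{equation}\label{eq:dual}
\mu_S(\{i\in S: C\text{ satisfies } i\})\le \frac{d(C)}{\lp(S)}
\qquad\text{for all } C\sse E.
\end{equation}
A \emph{dual sample} from $S$ is the scenario formed by $k$ independent draws from
$\mu_S$.

\subsection{What Suffices for the Robust Problems}

We use a two-parameter version of the definition in~\cite{GNR}.

\begin{definition}
A polynomial-time algorithm is \emph{$(\alpha,\sigma)$-discriminating} if, for
each $T>0$, it returns a first stage $\Phi_T$ and a polynomial-time rule $\aug$
with the following properties.
\begin{itemize}
\item[A.] For each scenario $D$, the set $\Phi_T\cup\aug(D)$ satisfies $D$, and
$d(\aug(D))\le\sigma T$.
\item[B.] Whenever $T\ge T^*$, we have $c(\Phi_T)\le\alpha\,(c(\Phi^*)+T)$.
\end{itemize}
\end{definition}

\begin{lemma}[cf.~\cite{GNR}]\label{lem:apx}
An $(\alpha,\sigma)$-discriminating algorithm yields a
$(1+\epsilon)(\alpha+\sigma)$-approximation for the $k$-robust problem, in time
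polynomial in the input size and $1/\epsilon$.
\end{lemma}
\begin{proof}
Try $T=\epsilon(1+\epsilon)^j$ for $j=0,1,\dots$, up to the first value above
$d(E)$, and keep the solution with the least value of $c(\Phi_T)+\sigma T$. By
Property~A this value bounds its cost. Since $\opt\ge1$, the smallest tried
$T\ge T^*$ satisfies $T\le T^*+\epsilon\,\opt$. For this $T$, Property~B gives
$c(\Phi_T)+\sigma T\le(\alpha+\sigma)(c(\Phi^*)+T)\le(1+\epsilon)(\alpha+\sigma)\opt$.
\end{proof}

\subsection{What Suffices for the Max-Min Problems}

\begin{definition}
An instance has the \emph{$(a,b)$-sampling property} if the following holds for
all $B>0$ and $S\sse U$. If $\lp(S)\ge aB$ and $w_i\ge bB/k$ for all $i\in S$,
then a dual sample $Q$ from $S$ has $\cost(Q)>B$ with probability at least $1/2$.
\end{definition}

\begin{lemma}\label{lem:mm}
Suppose an instance has the $(a,b)$-sampling property for every pair $(a,b)$ in a
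given list. Then in polynomial time we can find a number $B>0$ and a random
scenario $Q$ such that $\mathbb{E}[\cost(Q)]\ge B/2$ and
\[
\lp(\{i: w_i>bB/k\})\le aB\qquad\text{for every $(a,b)$ in the list.}
\]
\end{lemma}
\begin{proof}
Number the demands so that $w_1\ge w_2\ge\cdots$, and let $[j]=\{1,\dots,j\}$. Let
$B$ be the maximum of $\min\{\lp([j])/a,\ kw_j/b\}$ over all $j$ and all listed
$(a,b)$. Let $Q$ be a dual sample from a maximizing $[j]$. The sampling property
gives $\mathbb{E}[\cost(Q)]\ge B/2$. If the set $\{i:w_i>bB/k\}$ is nonempty, it
equals $[j']$ for some $j'$ with $kw_{j'}/b>B$. The maximality of $B$ then forces
$\lp([j'])/a\le B$.
\end{proof}

\section{$k$-Robust Set Cover}\label{sec:sc}

Here the demands are the $n$ elements and the items are the $m$ sets, with
arbitrary costs $c_R\le d_R$. By duplicating sets we may assume $m\ge16$. For a
vector $x$ indexed by sets, write $x(i)=\sum_{R\ni i}x_R$. We use the fact that
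the greedy algorithm covers any $j$ elements at no more than $H_j$ times their
fractional covering cost~\cite{C79}.

The second stage uses randomized rounding with alteration (see~\cite{S01}).

\begin{lemma}\label{lem:alter}
Given a fractional cover $z$ of $D\sse U$ and a number $\gamma\ge1$, one can find
in deterministic polynomial time a cover of $D$ with $d$-cost at most
$(d\cdot z)\ln\gamma+\frac1\gamma\sum_{i\in D}w_i$.
\end{lemma}
\begin{proof}
Pick each set $R$ independently with probability $\min\{1,z_R\ln\gamma\}$. Then
add a cheapest set for each element of $D$ that was missed. Element $i$ is missed
with probability at most $e^{-z(i)\ln\gamma}\le1/\gamma$, so the expected total
payment obeys the bound. This expectation can be computed after fixing any of the
choices, so the method of conditional expectations applies.
\end{proof}

The algorithm has parameters $0<\epsilon\le1/2$ and $0<\beta\le\ln m$, to be chosen
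later. Put
\[
\gamma=\frac{\ln m}{\epsilon}\qquad\text{and}\qquad
\sigma=\beta+1+\frac{m^{1/\beta}\ln\gamma}{\epsilon}.
\]

\begin{algorithm}[H]
\caption{Two thresholds for $k$-robust set cover}
\begin{algorithmic}[1]
\STATE \textbf{input:} an instance and a value $T>0$.
\STATE \textbf{let} $S_1\gets\{i: w_i>\gamma T/k\}$ and
 $S_2\gets\{i:\beta T/k<w_i\le\gamma T/k\}$.
\STATE \textbf{find} $x,y\ge0$ minimizing $c\cdot x$ subject to
\[
x(i)\ge1\ \ (i\in S_1),\qquad x(i)+y(i)\ge1\ \ (i\in S_2),\qquad
d\cdot y\le m^{1/\beta}\,T.
\]
\STATE \textbf{output} as $\Phi_T$ the greedy cover, under the costs $c$, of
 $A=\{i:x(i)\ge1-\epsilon\}$.
\STATE \textbf{output} the rule $\aug(D)$: cover $(D\cap S_2)\setminus A$ by
 Lemma~\ref{lem:alter} with $z=y/\epsilon$ and $\gamma$, and add a set of cost
 $w_i$ containing $i$ for each $i\in D\setminus(S_1\cup S_2)$.
\end{algorithmic}
\end{algorithm}

The LP is always feasible, since we may take $x$ to be all ones and $y=0$.

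\begin{claim}[Property A]\label{cl:sc-A}
For every scenario $D$, the sets $\Phi_T\cup\aug(D)$ cover $D$, and
$d(\aug(D))\le\sigma T$.
\end{claim}
\begin{proof}
The first stage covers $A\supseteq S_1$. Each $i\in S_2\setminus A$ has
$y(i)>\epsilon$, so $y/\epsilon$ is a fractional cover of $(D\cap S_2)\setminus A$.
The values $w_i$ of these elements sum to at most $\gamma T$. Hence
Lemma~\ref{lem:alter} covers them at cost at most
$\frac1\epsilon m^{1/\beta}T\ln\gamma+T$. Each remaining element of $D$ costs at
most $\beta T/k$, for a total of at most $\beta T$.
\end{proof}

To bound the first stage we use the following net theorem, which is proved below.

\begin{theorem}[Net Theorem for Set Cover]\label{th:sc-net}
Let $b,B>0$ and $S\sse U$. Suppose that $w_i\ge bB/k$ for all $i\in S$, and that
$\cost(D)\le B$ for every scenario $D\sse S$. Then $\lp(S)\le m^{1/b}B$.
\end{theorem}

\begin{theorem}[Property B]\label{th:sc-B}
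If $T\ge T^*$, then
$c(\Phi_T)\le\frac{H_n}{1-\epsilon}\,(c(\Phi^*)+e^{\epsilon}T)$.
\end{theorem}
\begin{proof}
Let $U'$ be the set of elements that $\Phi^*$ leaves uncovered. Every scenario
$D\sse U'$ has $\cost(D)\le T^*\le T$. Apply Theorem~\ref{th:sc-net} twice with
$B=T$. With $b=\gamma$ it gives a fractional cover $x'$ of $S_1\cap U'$ such that
$c\cdot x'\le d\cdot x'\le m^{1/\gamma}T=e^\epsilon T$. With $b=\beta$ it gives a
fractional cover $y'$ of $S_2\cap U'$ such that $d\cdot y'\le m^{1/\beta}T$.

The pair $(\chi(\Phi^*)+x',\,y')$ is feasible for the algorithm's LP. So the
computed $x$ has $c\cdot x\le c(\Phi^*)+e^\epsilon T$. Since $x/(1-\epsilon)$ is a
fractional cover of $A$, the guarantee of the greedy algorithm finishes the proof.
\end{proof}

\begin{theorem}[Set Cover Theorem]\label{th:sc}
The $k$-robust set cover problem, even with set-dependent inflation, can be
approximated in deterministic polynomial time within
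$(1+o(1))\big(\ln n+\frac{\ln m}{\ln\ln m}\big)$. The $o(1)$ term depends only on $m$.
\end{theorem}
\begin{proof}
Claim~\ref{cl:sc-A}, Theorem~\ref{th:sc-B} and Lemma~\ref{lem:apx} give the ratio
$(1+\epsilon)\big(\frac{e^\epsilon}{1-\epsilon}H_n+\sigma\big)$. Let
$\ell=\ln\ln m$. For large $m$, take
\[
\epsilon=\frac1\ell\qquad\text{and}\qquad\beta=\frac{\ln m}{\ell-4\ln\ell}.
\]
Then $m^{1/\beta}=(\ln m)/\ell^4$ and $\ln\gamma=\ell+\ln\ell\le2\ell$. Hence
$\sigma\le\beta+1+2(\ln m)/\ell^2=(1+o(1))(\ln m)/\ell$, and the bound follows from
$H_n\le\ln n+1$. For bounded $m$, take $\epsilon=1/2$ and $\beta=\ln m$.
\end{proof}

We now prove Theorem~\ref{th:sc-net}. Under its hypotheses, the probability in the
next lemma equals one, which gives $\lp(S)\le m^{1/b}B$.

\begin{lemma}[Sampling Lemma for Set Cover]\label{lem:sc-sample}
Let $S\ne\emptyset$ satisfy $w_i\ge bB/k$ for all $i\in S$, and let $Q$ be a dual
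sample from $S$. Then $\Pr[\cost(Q)\le B]\le\big(m^{1/b}B/\lp(S)\big)^k$.
\end{lemma}
\begin{proof}
Every set in an optimal cover of $Q$ meets $S$, and so costs at least $bB/k$. If
$\cost(Q)\le B$, this cover therefore has between $1$ and $\lfloor k/b\rfloor$
sets. There are at most $m^{k/b}$ families of such a size. By~\eqref{eq:dual}, a
fixed family of cost at most $B$ covers all $k$ draws with probability at most
$(B/\lp(S))^k$. Now take a union bound.
\end{proof}

\paragraph{The $k$-max-min set cover problem.}
Here the two thresholds serve to bound the cost of an arbitrary scenario.

\begin{theorem}\label{th:sc-mm}
The $k$-max-min set cover problem has a randomized
$O(\log k+\frac{\log m}{\log\log m})$-approximation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sc-sample}, the $(2m^{1/b},b)$-sampling property holds for every
$b>0$. Apply Lemma~\ref{lem:mm} with $b_1=\ln m$ and $b_2=2\ln m/\ln\ln m$, for
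which $2m^{1/b}$ equals $2e$ and $2\sqrt{\ln m}$ respectively. We obtain $B$ and
$Q$ with $\mathbb{E}[\cost(Q)]\ge B/2$.

Let $D$ be any scenario. The greedy algorithm covers its elements with
$w_i>b_1B/k$ at cost at most $2eH_kB$. Lemma~\ref{lem:alter} with $\gamma=b_1$
covers those with $b_2B/k<w_i\le b_1B/k$ at cost at most
$(2\sqrt{\ln m}\,\ln\ln m+1)B$. The others cost at most $b_2B$ in total. Thus
$\cost(D)=O(\log k+\frac{\log m}{\log\log m})\cdot B$.
\end{proof}

\section{$k$-Robust Minimum Cut}\label{sec:cut}

Now the items are the edges of an undirected graph $G=(V,E)$ with a root $r$, and
$d=\lambda c$. Each demand is a terminal in $U\sse V\setminus\{r\}$ that must be
separated from $r$. Write $\partial Y$ for the set of edges leaving $Y$, and let
\[
g(D)=\cost(D)=\min\{d(\partial Y): D\sse Y\sse V\setminus\{r\}\}.
\]
The function $g$ is monotone and submodular, so the adversary's problem is easy to
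approximate. As in~\cite{FJMM07}, we use this as a separation oracle for a linear
program. The difficulty for cuts is that a terminal may be separated by the two
stages together and by neither alone. The following lemma, proved at the end of
the section, removes this interaction at a loss of a factor $2$.

\begin{lemma}[Decoupling Lemma]\label{lem:decouple}
There is a set $X\sse V\setminus\{r\}$ such that $c(\partial X)\le2c(\Phi^*)$, and
$g(D\setminus X)\le2T^*$ for every scenario $D$.
\end{lemma}

We relax $X$ to a vector $\pi\in[0,1]^V$ with $\pi_r=0$. Let
$X_\theta=\{v:\pi_v>\theta\}$, and define
\[
A(\pi)=\int_0^1c(\partial X_\theta)\,d\theta=\sum_{uv\in E}c_{uv}|\pi_u-\pi_v|,
\qquad f_D(\pi)=\int_0^1g(D\setminus X_\theta)\,d\theta.
\]
Let $\eta=1-1/e$.

\begin{claim}\label{cl:ellipsoid}
In polynomial time one can find $\pi$ and $W\le2\,\opt$ such that
$A(\pi)+\eta f_D(\pi)\le W$ for every scenario $D$.
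\end{claim}
\begin{proof}
For fixed $D$, the value $f_D(\pi)$ is the Lov\'asz extension of the submodular
function $Y\mapsto g(D\cap Y)$, evaluated at $\mathbf 1-\pi$. So $f_D$ is a maximum
of finitely many affine functions with integer coefficients of polynomial length,
and one that attains the maximum at a given $\pi$ can be found in polynomial
time~\cite{GLS88}. The same is true of $A$. For an integer $W$, consider the
polytope
\[
P_W=\{\pi\in[0,1]^V:\ \pi_r=0,\ \ A(\pi)+f_D(\pi)\le W\text{ for all scenarios }D\}.
\]
By Lemma~\ref{lem:decouple}, it contains $\chi(X)$ whenever $W\ge2\,\opt$.

For fixed $\pi$, the function $D\mapsto f_D(\pi)$ is monotone and submodular and
vanishes on $\emptyset$. So the greedy algorithm finds a scenario $D'$ with
$f_{D'}(\pi)\ge\eta\max_Df_D(\pi)$~\cite{NWF78}. Run the ellipsoid
method~\cite{GLS88} on $P_W$. At a queried point $\pi\in[0,1]^V$ with $\pi_r=0$,
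compute $D'$. If $A(\pi)+f_{D'}(\pi)>W$, we have a violated inequality of $P_W$.
Otherwise we stop with success, since $A(\pi)+\eta f_D(\pi)\le W$ for all $D$. A
run without success proves that $P_W$ is empty. Thus every integer $W\ge2\,\opt$
succeeds. Binary search finds a successful $W$ for which $W-1$ is unsuccessful,
and this $W$ is at most $2\,\opt$.
\end{proof}

\begin{algorithm}[H]
\caption{Level-set rounding for $k$-robust minimum cut}
\begin{algorithmic}[1]
\STATE \textbf{compute} $\pi$ and $W$ as in Claim~\ref{cl:ellipsoid}.
\STATE \textbf{choose} $\theta\in[0,1)$ minimizing
 $\psi(\theta)=c(\partial X_\theta)+\frac{W-A(\pi)}{\eta\,(1-\theta)}$; it is enough
 to try the values $\pi_v<1$.
\STATE \textbf{output} the first stage $\partial X_\theta$. In scenario $D$, buy a
 minimum cut between $D\setminus X_\theta$ and $r$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Minimum Cut Theorem]\label{th:cut}
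The $k$-robust minimum cut problem can be approximated in deterministic polynomial
time within $2/(1-e^{-\eta})<4.27$.
\end{theorem}
\begin{proof}
The quantity $g(D\setminus X_\theta)$ is nondecreasing in $\theta$. Therefore
$(1-\theta)\,g(D\setminus X_\theta)\le f_D(\pi)\le(W-A(\pi))/\eta$, and the solution
costs at most $\psi(\theta)$. We average over thresholds, as in Goemans' rounding
for prize-collecting problems (see~\cite{WS11}). With $\theta_0=1-e^{-\eta}$,
\[
\min_\theta\psi(\theta)\le\frac1{\theta_0}\int_0^{\theta_0}\psi(\theta)\,d\theta
\le\frac1{\theta_0}\Big(A(\pi)+\frac{W-A(\pi)}{\eta}\ln\frac1{1-\theta_0}\Big)
=\frac W{\theta_0}\le\frac{2\,\opt}{\theta_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $H=G\setminus\Phi^*$. For $Z\sse V$, let
$\phi(Z)=\sum_{v\in Z}c(\Phi^*\cap\partial\{v\})$. Choose $X\sse V\setminus\{r\}$ to
maximize $\phi(X)-c(\partial_HX)$.

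Let $a_1$ and $a_2$ be the $c$-costs of the edges of $\Phi^*$ with exactly one end
and with both ends in $X$, respectively. Comparing $X$ with $\emptyset$ gives
$c(\partial_HX)\le\phi(X)=a_1+2a_2$. Hence
$c(\partial_GX)\le2a_1+2a_2\le2c(\Phi^*)$.

Now fix a scenario $D$. The optimal second stage gives a set $Y$ with
$D\sse Y\sse V\setminus\{r\}$ and $c(\partial_HY)\le T^*/\lambda$. Put
$Z=Y\setminus X$. Let $p$ be the $c$-cost of the edges of $H$ between $Z$ and $X$,
and let $q$ be that of the edges of $H$ between $Z$ and $V\setminus(X\cup Y)$. Then
$q\le c(\partial_HY)$. Adding $Z$ to $X$ changes $c(\partial_HX)$ by $q-p$, so the
choice of $X$ implies $\phi(Z)\le q-p$. It follows that
\[
c(\partial_GZ)\le\phi(Z)+p+q\le2q\le2T^*/\lambda.
\]
Since $D\setminus X\sse Z$ and $r\notin Z$, we get
$g(D\setminus X)\le d(\partial_GZ)\le2T^*$.
\end{proof}

\section{$k$-Robust Multicut}\label{sec:mc}

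The items are again the edges of an undirected graph $G=(V,E)$, with $|V|=n$ and
$d=\lambda c$. Demand $i$ is a pair $\{s_i,t_i\}$ of distinct vertices to be
separated, so $w_i$ is the $d$-cost of a minimum $s_i$-$t_i$ cut. A
\emph{fractional multicut} is an assignment of nonnegative edge lengths that puts
each pair at distance at least one. Garg, Vazirani and Yannakakis~\cite{GVY96}
find, for any $j$ pairs, a multicut of cost $O(\log(j+1))$ times the fractional
optimum. Let $\rho$ be the guarantee of any such LP-relative algorithm on $G$. We
can always take $\rho=O(\log n)$.

We run the algorithm of~\cite{GNR}, with a constant in place of its threshold
factor $\Theta(\log^2n/\log\log n)$.

\begin{algorithm}[H]
\caption{A constant threshold for $k$-robust multicut}
\begin{algorithmic}[1]
\STATE \textbf{input:} an instance and a value $T>0$.
\STATE \textbf{let} $M\gets1024\,T/k$ and $S\gets\{i:w_i>M\}$.
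\STATE \textbf{output} as $\Phi_T$ a multicut for $S$ of cost at most $\rho$ times
 the fractional optimum.
\STATE \textbf{output} the rule $\aug(D)$: buy a minimum $s_i$-$t_i$ cut for each
 $i\in D\setminus S$.
\end{algorithmic}
\end{algorithm}

Property~A holds with $\sigma=1024$, since the second stage buys at most $k$ cuts,
each of cost at most $M$.

\begin{theorem}[Property B]\label{th:mc-B}
If $T\ge T^*$, then $c(\Phi_T)\le2\rho\,(c(\Phi^*)+T/\lambda)$.
\end{theorem}

Let $H=G\setminus\Phi^*$. Call a pair of $S$ \emph{low} if its minimum cut in $H$
has $d$-cost at most $M/4$, and \emph{high} otherwise. The low pairs are charged to
$\Phi^*$. In~\cite{GNR} this is done with a Gomory-Hu tree and a factor $2$; we
include a direct argument.

\begin{lemma}\label{lem:low}
The low pairs have a multicut $C$ in $H$ with $d(C)\le d(\Phi^*)$.
\end{lemma}
\begin{proof}
Start with the partition $\{V\}$. While some part contains both vertices of a low
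pair, split that part along a minimum cut of $H$ for this pair. Let $p$ be the
number of splits; we may assume $p\ge1$. Let $C$ consist of the edges of $H$
between different final parts. Then $C$ separates all low pairs in $H$, and
$d(C)\le pM/4$.

Each of the $p+1$ final parts $X$ contains exactly one vertex of the pair whose
split created it, so $d(\partial_GX)\ge M$. Summing over the parts gives
$pM\le2d(\Phi^*)+2d(C)\le2d(\Phi^*)+pM/2$. Hence $d(C)\le pM/4\le d(\Phi^*)$.
\end{proof}

The high pairs are handled by our main structural result.

\begin{theorem}[Net Theorem for Multicut]\label{th:mc-net}
Let $S$ be a set of pairs in any undirected graph with edge costs $d$, and let
$B>0$. Suppose that $w_i\ge256B/k$ for all $i\in S$, and that $\cost(D)\le B$ for
every scenario $D\sse S$. Then $\lp(S)\le2B$.
\end{theorem}

We first use it to finish the analysis of the algorithm.

\begin{proof}[Proof of Theorem~\ref{th:mc-B}]
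In $H$, each high pair has minimum cut at least $M/4=256T/k$, and each scenario has
a multicut of $d$-cost at most $T^*\le T$. By Theorem~\ref{th:mc-net}, the high
pairs have a fractional multicut $z$ in $H$ with $d\cdot z\le2T$. With $C$ from
Lemma~\ref{lem:low}, the vector $z+\chi(\Phi^*\cup C)$ is a fractional multicut for
$S$ in $G$. Its $d$-cost is at most $2d(\Phi^*)+2T$, so its $c$-cost is at most
$2c(\Phi^*)+2T/\lambda$.
\end{proof}

The algorithm is thus $(2\rho,1024)$-discriminating. On graphs that exclude a fixed
minor one can take $\rho=O(1)$~\cite{TV93}. Lemma~\ref{lem:apx} now gives the
following.

\begin{theorem}[Multicut Theorem]\label{th:mc}
The $k$-robust multicut problem can be approximated in deterministic polynomial
time within $O(\log n)$, and within $O(1)$ on graphs that exclude a fixed minor.
\end{theorem}

Theorem~\ref{th:mc-net} follows from the next lemma: if $\lp(S)>2B$, the lemma
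produces a scenario in $S$ of cost more than $B$.

\begin{lemma}[Sampling Lemma for Multicut]\label{lem:mc-sample}
Every multicut instance has the $(2,256)$-sampling property.
\end{lemma}

The proof uses two claims. The first gives a random forest that connects all the
pairs and shares few edges with any given cheap edge set. The second shows that
edge sets meeting such a forest in few edges can act on a short list of pairs in
only a few ways.

\begin{claim}[A Random Forest]\label{cl:forest}
Suppose $w_i\ge\tau>0$ for all $i\in S$. Then there is a random forest $F\sse E$
that always connects every pair of $S$, and has $\Pr[e\in F]\le2d_e/\tau$ for every
edge $e$.
\end{claim}
\begin{proof}
The vector $x=d/\tau$ has $x(\partial Y)\ge1$ for every vertex set $Y$ that
separates a pair of $S$. That is, $x$ is feasible for the cut relaxation of Steiner
forest. This relaxation has integrality gap at most $2$~\cite{AKR95,GW95}: for all
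edge lengths $\ell\ge0$, some forest connecting the pairs has length at most
$2\,\ell\cdot x$.

Let $P$ be the set of vectors that dominate a convex combination of indicator
vectors of such forests. If $2x\notin P$, there is an $\ell$ with
$\ell\cdot 2x<\min_{u\in P}\ell\cdot u$, and $\ell\ge0$ because $P$ is upward
closed. This contradicts the integrality gap. So $2x\in P$, as claimed.
\end{proof}

Given a list of pairs, possibly with repetitions, the \emph{pattern} of an edge set
$C$ is the set of positions in the list whose pair is still connected in
$G\setminus C$. The pattern is not determined by $C\cap F$, since pieces of
$F\setminus C$ may be joined through the rest of the graph. We record these joins
using the listed pairs themselves.

\begin{claim}[Counting Patterns]\label{cl:patterns}
Fix a list of $2k$ pairs and a forest $F\sse E$ that connects each of them. The
edge sets $C\sse E$ with $|C\cap F|\le k/64$ have at most $2^{5k/16}$ distinct
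patterns.
\end{claim}
\begin{proof}
Let $F'$ be the union of the paths in $F$ that join the listed pairs. Mark the at
most $4k$ endpoints of these pairs, which include all leaves of $F'$. Also mark the
vertices of degree at least three in $F'$, of which there are fewer than $4k$. The
marked vertices divide $F'$ into paths, which we call \emph{segments}. Replacing
each segment by a single edge gives a forest $K$ on the marked vertices. So there
are at most $8k$ segments.

Given $C$, let $L_1$ be the set of segments that contain an edge of $C$. Then
$|L_1|\le k/64$, and deleting $L_1$ from $K$ raises the number of components by
$|L_1|$. Now go through the positions in the pattern of $C$. Whenever the two
vertices of the current pair lie in different components, add an edge between
them. Let $L_2$ be the set of positions for which an edge was added, and let $K'$
be the resulting graph. Each added edge lowers the number of components by one, and
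joins two vertices from the same component of $K$. Hence $|L_2|\le|L_1|$.

Every pair in the pattern is connected in $K'$, by construction. Conversely, each
edge of $K'$ is either a segment that avoids $C$ or a pair in the pattern, so its
ends are connected in $G\setminus C$. Thus a position belongs to the pattern
\emph{if and only if} its pair is connected in $K'$.

The pattern is therefore determined by $L_1$ and $L_2$. Together they are a choice
of at most $k/32$ objects among at most $10k$ segments and positions. Using
$\sum_{j\le s}\binom Nj\le(eN/s)^s$, which holds for all real $0<s\le N$, the
number of patterns is at most $(320e)^{k/32}\le(2^{10})^{k/32}=2^{5k/16}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mc-sample}]
Let $\lp(S)\ge2B$, and let $w_i\ge\tau:=256B/k$ for all $i\in S$. If $k<256$, a
single pair already costs more than $B$. So assume $k\ge256$.

Draw $i_1,\dots,i_k$ and $j_1,\dots,j_k$ from $\mu_S$, and draw a forest $F$ as in
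Claim~\ref{cl:forest}, all independently. Let $Q=\{i_1,\dots,i_k\}$. Let
$\mathcal E$ be the event that some edge set $C$ satisfies all of the following:
\begin{itemize}
\item[(a)] $C$ separates each of the pairs $i_1,\dots,i_k$;
\item[(b)] the pair $j_t$ is connected in $G\setminus C$ for at least $k/2$ indices $t$;
\item[(c)] $|C\cap F|\le k/64$.
\end{itemize}

\emph{Lower bound on $\Pr[\mathcal E]$.} Condition on draws $i_1,\dots,i_k$ with
$\cost(Q)\le B$, and fix a multicut $C$ for $Q$ with $d(C)\le B$. Then (a) holds.
By~\eqref{eq:dual}, each $j_t$ is separated by $C$ with probability at most $1/2$,
independently. A binomial variable with parameters $k$ and $1/2$ is at least $k/2$
with probability at least $1/2$, so (b) holds with probability at least $1/2$.
Also $\mathbb E|C\cap F|\le2B/\tau=k/128$, so (c) holds with probability at least
$1/2$ by Markov's inequality. For this fixed $C$, the events (b) and (c) are
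independent. Hence
\begin{equation}\label{eq:lower}
\Pr[\mathcal E]\ge\tfrac14\Pr[\cost(Q)\le B].
\end{equation}

\emph{Upper bound on $\Pr[\mathcal E]$.} We can generate the same distribution by
first drawing a list $u_1,v_1,\dots,u_k,v_k$ from $\mu_S$, and then tossing a fair
coin for each $t$ to decide whether $(i_t,j_t)$ is $(u_t,v_t)$ or $(v_t,u_t)$.
Condition on the list and on $F$. This fixes the family of patterns of the edge
sets that satisfy (c).

If $\mathcal E$ occurs, then some pattern $P$ in this family has $|P|\ge k/2$, and
the coins assign every position of $P$ to $j_1,\dots,j_k$. For a fixed $P$ this is
impossible if $P$ contains both positions of some index $t$. Otherwise it has
probability $2^{-|P|}\le2^{-k/2}$. By Claim~\ref{cl:patterns} and a union bound,
\begin{equation}\label{eq:upper}
\Pr[\mathcal E]\le2^{5k/16}\cdot2^{-k/2}=2^{-3k/16}.
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:upper} give
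$\Pr[\cost(Q)\le B]\le4\cdot2^{-3k/16}\le2^{-46}<1/2$.
\end{proof}

\paragraph{The $k$-max-min multicut problem.}
Here only the pairs of a single scenario need an integral multicut, so the
dependence on $n$ disappears.

\begin{theorem}\label{th:mc-mm}
The $k$-max-min multicut problem has a randomized $O(\log k)$-approximation. On
graphs that exclude a fixed minor, the ratio is $O(1)$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:mm} and~\ref{lem:mc-sample} give $B$ and $Q$ such that
$\mathbb E[\cost(Q)]\ge B/2$, and the pairs with $w_i>256B/k$ have a fractional
multicut of cost at most $2B$. Any scenario $D$ contains at most $k$ of these
pairs. They can be separated at cost $O(\log k)\cdot B$ by~\cite{GVY96}, or at cost
$O(B)$ by~\cite{TV93} if a minor is excluded. The other pairs of $D$ cost at most
$256B$ in total.
\end{proof}

\paragraph{Tightness of the net theorem.}
Theorem~\ref{th:mc-net} is optimal up to the two constants. A threshold of $B/k$
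does not suffice: take many disjoint edges of cost $B/k$, each of which is a pair.

The conclusion also cannot be made integral without losing $\Omega(\log n)$. Take
the $h$-dimensional hypercube with unit costs, so that $n=2^h$. Let the demands be
all pairs at distance at least $h/4$, and set $B=25n$ and $k=\lceil256B/h\rceil$.
Every pair has $w_i=h\ge256B/k$. Cutting along $25$ independent random coordinates
costs at most $B/2$, and misses a given pair with probability at most
$(3/4)^{25}<2^{-10}$. Separating the missed pairs of a scenario one at a time costs
at most $2^{-10}kh\le B/2$ in expectation. So every scenario costs at most $B$. On
the other hand, each component $Y$ left by a multicut for all the pairs lies in a
ball of radius $h/4$, and so $|Y|\le2^{0.82h}$. By the edge-isoperimetric
inequality $|\partial Y|\ge|Y|(h-\log_2|Y|)$, that multicut costs at least
$0.09\,hn=\Omega(B\log n)$.

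\section{Final Remarks}

The approximability of $k$-robust set cover is now determined up to a constant
factor, under the assumption of~\cite{FJMM07}. Robust multicut contains ordinary
multicut as the case $k=|U|$, so improving on $O(\log n)$ would improve
on~\cite{GVY96}. For minimum cut a gap remains between our $4.27$ and the ratio $2$
known for $k=1$. We have not improved the constants of~\cite{GNR} for Steiner tree
and Steiner forest.

Our max-min algorithms estimate the optimal value deterministically, but the
scenario they output is random. Unlike the scenarios found in~\cite{GNR}, it comes
with no dual certificate of its cost. We do not know how to find an
$O(\log k)$-approximate scenario for multicut deterministically.

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{AKR95} A.~Agrawal, P.~Klein and R.~Ravi. When trees collide: an
approximation algorithm for the generalized Steiner problem on networks.
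\emph{SIAM J. Comput.} 24, 1995.

\bibitem{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~Warmuth. Occam's
razor. \emph{Inform. Process. Lett.} 24, 1987.

\bibitem{C79} V.~Chv\'atal. A greedy heuristic for the set-covering problem.
\emph{Math. Oper. Res.} 4, 1979.

\bibitem{DGRS05} K.~Dhamdhere, V.~Goyal, R.~Ravi and M.~Singh. How to pay, come
what may: approximation algorithms for demand-robust covering problems.
\emph{FOCS}, 2005.

\bibitem{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel
repetition. \emph{STOC}, 2014.

\bibitem{EFG21} O.~El~Housni, A.~Foussoul and V.~Goyal. LP-based approximations for
disjoint bilinear and two-stage adjustable robust optimization. arXiv:2112.00868.

\bibitem{EG21} O.~El~Housni and V.~Goyal. On the optimality of affine policies for
budgeted uncertainty sets. \emph{Math. Oper. Res.} 46, 2021. arXiv:1807.00163.

\bibitem{FJMM07} U.~Feige, K.~Jain, M.~Mahdian and V.~Mirrokni. Robust
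combinatorial optimization with exponential scenarios. \emph{IPCO}, 2007.

\bibitem{GVY96} N.~Garg, V.~Vazirani and M.~Yannakakis. Approximate max-flow
min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{GW95} M.~Goemans and D.~Williamson. A general approximation technique for
constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{GGR06} D.~Golovin, V.~Goyal and R.~Ravi. Pay today for a rainy day:
improved approximation algorithms for demand-robust min-cut and shortest path
problems. \emph{STACS}, 2006.

\bibitem{GGL08} F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski and
M.~Singh. Set covering with our eyes closed. \emph{FOCS}, 2008.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GNR} A.~Gupta, V.~Nagarajan and R.~Ravi. Thresholded covering algorithms
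for robust and max-min optimization. \emph{Math. Program.} 146, 2014.
arXiv:0912.1045.

\bibitem{GNR2} A.~Gupta, V.~Nagarajan and R.~Ravi. Robust and MaxMin optimization
under matroid and knapsack uncertainty sets. arXiv:1012.4962.

\bibitem{GNV13} A.~Gupta, V.~Nagarajan and V.~Vazirani. Thrifty algorithms for
multistage robust optimization. arXiv:1302.5445.

\bibitem{HW87} D.~Haussler and E.~Welzl. $\epsilon$-nets and simplex range queries.
\emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{K00} D.~Karger. Minimum cuts in near-linear time. \emph{J. ACM} 47, 2000.

\bibitem{KKMS08} R.~Khandekar, G.~Kortsarz, V.~Mirrokni and M.~Salavatipour.
Two-stage robust network design with exponential scenarios. \emph{ESA}, 2008.

\bibitem{KSS08} J.~Kleinberg, M.~Sandler and A.~Slivkins. Network failure detection
and graph connectivity. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{NWF78} G.~Nemhauser, L.~Wolsey and M.~Fisher. An analysis of
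approximations for maximizing submodular set functions I. \emph{Math. Program.} 14,
1978.

\bibitem{PS10} V.~Polishchuk and M.~Sysikaski. Improved approximations for robust
mincut and shortest path. arXiv:1010.2885.

\bibitem{S01} A.~Srinivasan. New approaches to covering and packing problems.
\emph{SODA}, 2001.

\bibitem{TV93} \'E.~Tardos and V.~Vazirani. Improved bounds for the max-flow
min-multicut ratio for planar and $K_{r,r}$-free graphs. \emph{Inform. Process.
Lett.} 47, 1993.

\bibitem{VC71} V.~Vapnik and A.~Chervonenkis. On the uniform convergence of
relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}
16, 1971.

\bibitem{WS11} D.~Williamson and D.~Shmoys. \emph{The Design of Approximation
Algorithms}. Cambridge University Press, 2011.

\end{thebibliography}
\end{document}
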